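\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Zagier's sixth sporadic sequence and the square of a Hasse invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zagier's search for integer sequences resembling Ap\'ery's produced six sporadic examples. For the last of them, $F(n)$, Osburn and Straub conjectured that $F(\frac{p-1}{2})$ is congruent modulo every odd prime $p$ to the $p$-th coefficient of a weight three newform of level $24$. Kazalicki proved this using non-congruence modular forms and a computer-assisted comparison of Galois representations.

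We give a short proof which can be checked by hand. For $p>3$, both sides of the congruence are the square of the Hasse invariant of the elliptic curve $y^2=x^3+12x^2+(18-12\sqrt2)x$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Ap\'ery's proof \cite{Ap} that $\zeta(2)$ is irrational relies on an integral solution of
\begin{equation}\label{eq:rec}
(n+1)^2u_{n+1}-(An^2+An+B)u_n+Cn^2u_{n-1}=0
\end{equation}
with $(A,B,C)=(11,3,-1)$, $u_{-1}=0$ and $u_0=1$. It is one of six sporadic integral solutions listed by Zagier \cite{Zag}. The last one on the list has $(A,B,C)=(17,6,72)$ and is given by
$$F(n)=\sum_{k=0}^n(-1)^k8^{n-k}\binom nk\sum_{j=0}^k\binom kj^3.$$

For the other five, the work of Stienstra and Beukers \cite{SB} and of Osburn and Straub \cite{OS} shows that $u_{(p-1)/2}$ is congruent modulo $p$ to the $p$-th coefficient of a weight three newform. Osburn and Straub predicted that the form belonging to $F$ is the newform
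$$f(\tau)=\sum_{n=1}^\infty\gamma(n)q^n=q-2q^2+3q^3+\cdots\in S_3\left(\Gamma_0(24),\left(\frac{-6}{\cdot}\right)\right),\qquad q=e^{2\pi i\tau},$$
and Kazalicki \cite{K} confirmed this. We give a new proof of his result.

\begin{theorem}\label{thm:1}
If $p$ is an odd prime, then
$$F\left(\frac{p-1}{2}\right)\equiv\gamma(p)\pmod p.$$
\end{theorem}

\begin{remark}
For $p>3$, the description of $f$ in Section \ref{sec:2} gives
$$\gamma(p)=\begin{cases}
4x^2-2p&\text{if } p=x^2+6y^2\equiv1,7\pmod{24},\\
2p-8x^2&\text{if } p=2x^2+3y^2\equiv5,11\pmod{24},\\
0&\text{if } p\equiv13,17,19,23\pmod{24}.
\end{cases}$$
In particular, the classes $5$ and $11$ should be removed from the vanishing case of \cite[Remark 1]{K}.
\end{remark}

The proof in \cite{K} uses Scholl's theory of Atkin and Swinnerton-Dyer congruences, the $\ell$-adic cohomology of a K3 surface, and the Faltings--Serre method with machine point counts. There is also a route through binomial sums. Since
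$$F\left(\frac{p-1}2\right)\equiv\left(\frac2p\right)\sum_{k=0}^{p-1}\binom{2k}{k}32^{-k}\sum_{j=0}^k\binom kj^3\pmod p,$$
the case $p\equiv\pm1\pmod 8$ follows from an earlier theorem of Z.-H.~Sun \cite[Theorem 2.3]{Sun}. He passes through the Domb numbers to a truncated hypergeometric series evaluated in his previous work. Beukers \cite{B} has since developed a modular method for such series at primes that split in the CM field.

Our proof needs neither Galois representations nor hypergeometric transformations nor modular parametrizations. It rests on one polynomial identity over $\F_p$, which we prove directly from \eqref{eq:rec}, and on classical facts about complex multiplication. The identity and its proof are a characteristic $p$ version of the multiplication formula of Golyshev, Mellit, Rubtsov and van Straten \cite{GMRS}, whose kernel is due to Kontsevich \cite{Kon}. Combining a formula for a square with complex multiplication is also a known strategy (see e.g.\ \cite{KLMSY}), and our use of elements of norm $2p$ parallels Beukers' use of Atkin--Lehner involutions in \cite{B}. The observation made here is that at a suitable point the kernel collapses to a monomial, and so isolates the single term $F(\frac{p-1}2)$.

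Section \ref{sec:2} reduces Theorem \ref{thm:1} to two statements about a Hasse invariant. The multiplication formula is established in Section \ref{sec:3}, and the two statements in Sections \ref{sec:4} and \ref{sec:5}.

\section{A Hecke character, an elliptic curve and the proof of Theorem \ref{thm:1}}\label{sec:2}

The ring $\OO=\Z[\sqrt{-6}]$ has units $\pm1$ and class number two. Its only ideal of norm $2$ is $\mathfrak q=(2,\sqrt{-6})$, which is not principal and satisfies $\mathfrak q^2=(2)$. Hence
\begin{equation}\label{eq:psi}
\psi(\mathfrak a)=\begin{cases}\alpha^2&\text{if }\mathfrak a=(\alpha),\\ -\alpha^2/2&\text{if }\mathfrak{qa}=(\alpha)\end{cases}
\end{equation}
is a well-defined multiplicative function on nonzero ideals, and is a Hecke character of conductor one. By Hecke's theorem \cite[Theorem 4.8.2]{Miy}, the series $\sum_{\mathfrak a}\psi(\mathfrak a)q^{N\mathfrak a}$ is a newform in $S_3\left(\Gamma_0(24),\left(\frac{-6}{\cdot}\right)\right)$. It begins $q-2q^2+3q^3$, and these coefficients single out $f$ (the form 24.3.h.a of \cite{lmfdb}). Thus
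\begin{equation}\label{eq:gamma}
\gamma(p)=\sum_{N\mathfrak p=p}\psi(\mathfrak p).
\end{equation}

Put $b=18-12\sqrt2$ and $b'=18+12\sqrt2$, so that $b+b'=bb'=36$, and consider the conjugate curves
$$E:y^2=x^3+12x^2+bx,\qquad E':y^2=x^3+12x^2+b'x.$$
The discriminant of $E$ is $64b^2b'$, so both have good reduction away from $2$ and $3$. Moreover
$$j(E)=\frac{256(144-3b)^3}{b^2(144-4b)}=12^3(3+2\sqrt2)(5+2\sqrt2)^3.$$
This is the classical singular modulus $j(\sqrt{-6})$. (It is tabulated in \cite[Table VI]{Web} as $\mathfrak f_1(\sqrt{-6})^6=4+2\sqrt2$, where $j=(\mathfrak f_1^{24}+16)^3/\mathfrak f_1^{24}$.) So $E$ has complex multiplication by $\OO$.

From now on $p>3$ is a prime and $m=(p-1)/2$. We fix a prime of $\overline\Q$ above $p$ and work in its residue field $\overline\F_p$, keeping the same letters for the reductions of numbers and curves. Write $[x^k]P$ for the coefficient of $x^k$ in $P$. The Hasse invariant of $E$ is
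$$h=[x^{p-1}]\,(x^3+12x^2+bx)^m\in\overline\F_p.$$

\begin{proposition}\label{prop:1}
In $\overline\F_p$ we have $F(m)=h^2$.
\end{proposition}

\begin{proposition}\label{prop:2}
In $\overline\F_p$ we have $\gamma(p)=h^2$.
\end{proposition}

Together these give Theorem \ref{thm:1} for $p>3$. For $p=3$ it holds because $F(1)=6$ and $\gamma(3)=3$.

\section{A multiplication formula modulo $p$}\label{sec:3}

Define polynomials over $\F_p$ by
$$H(x)=\sum_{n=0}^{p-1}F(n)x^{p-1-n},\qquad K(x,y,z)=(xy+yz+zx-72)^2-4xyz(x+y+z-17).$$
We will use the identity
\begin{equation}\label{eq:geom}
(y-z)^{p-1}=\sum_{n=0}^{p-1}y^{p-1-n}z^n,
\end{equation}
which follows from $(y-z)^p=y^p-z^p$.

\begin{proposition}\label{prop:3}
In $\F_p[x,y]$ we have
$$H(x)H(y)=[z^{p-1}]\,K(x,y,z)^mH(z).$$
\end{proposition}

\begin{proof}
Let $Q(x)=x^2-17x+72$ and $R(x)=xQ(x)$, and define $L_xP=(RP')'+(x-6)P$, where primes denote derivatives in $x$. We show that $L_x$ annihilates both sides.

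In characteristic $p$,
$$L_xx^{p-1-n}=n^2x^{p-n}-(17n^2+17n+6)x^{p-1-n}+72(n+1)^2x^{p-2-n}.$$
So $L_x$ annihilates $P=\sum_{n=0}^{p-1}u_nx^{p-1-n}$ exactly when \eqref{eq:rec} holds for the triple $(17,6,72)$ and $0\le n\le p-1$. (The terms with $u_{-1}$ and $u_p$ have coefficient zero.) Hence $L_xH=0$. Since $n+1$ is invertible for $0\le n<p-1$, every solution $P\in\F_p[y][x]$ of degree less than $p$ in $x$ equals $u_0H(x)$.

Next we check that $L_xK^m$ is symmetric in $x,y,z$. We have $K=K_2x^2+K_1x+K_0$ with
$$K_2=(y-z)^2,\qquad K_1=-2\bigl(zQ(y)+yQ(z)\bigr),\qquad K_0=(yz-72)^2.$$
From $(y-z)(yz-72)=zQ(y)-yQ(z)$ we get
$$(K')^2-4K_2K=K_1^2-4K_2K_0=16R(y)R(z).$$
As $m\ge2$, and $m=-\frac12$ in $\F_p$, it follows that
$$(K^m)''=\tfrac34(K')^2K^{m-2}-K_2K^{m-1}=12R(y)R(z)K^{m-2}+2K_2K^{m-1}.$$
Therefore
$$L_xK^m=12R(x)R(y)R(z)K^{m-2}+MK^{m-1}-6K^m,$$
where
\begin{align*}
M&=2K_2R(x)-\tfrac12R'(x)K'+xK\\
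&=-\tfrac12K_1Q(x)+x\left(72K_2+\tfrac{17}2K_1+K_0\right)\\
&=zQ(x)Q(y)+yQ(x)Q(z)+xQ(y)Q(z)+xyz.
\end{align*}
Both $K$ and $M$ are symmetric, so $L_xK^m=L_zK^m$.

Let $\Phi(x,y)=[z^{p-1}]K^mH(z)$. For polynomials $u,v$ in $z$, the difference
$$vL_zu-uL_zv=\partial_z\bigl(R(z)(v\,\partial_zu-u\,\partial_zv)\bigr)$$
is a derivative, so it has no $z^{p-1}$ term. Thus
$$L_x\Phi=[z^{p-1}]\,H(z)L_zK^m=[z^{p-1}]\,K^mL_zH(z)=0.$$
Finally, $\Phi$ has degree at most $p-1$ in $x$, and by \eqref{eq:geom} its coefficient of $x^{p-1}$ is $[z^{p-1}](y-z)^{p-1}H(z)=H(y)$. Hence $\Phi=H(y)H(x)$.
\end{proof}

\section{Constant terms and proof of Proposition \ref{prop:1}}\label{sec:4}

Let $r=-6\sqrt2$ and $w=r-8$. Then $r^2=72$, $b=18+2r$ and $w^2=8(17-2r)$. Also $w\neq0$, because $w(r+8)=8$. At $x=y=r$ the kernel is a monomial:
$$K(r,r,z)=288z^2-288z(2r+z-17)=36w^2z.$$
Since $36^m=1$ and $[z^m]H(z)=F(m)$, Proposition \ref{prop:3} gives
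$$H(r)^2=w^{p-1}F(m).$$
Proposition \ref{prop:1} will therefore follow from
\begin{equation}\label{eq:Hh}
H(r)=(-w)^mh.
\end{equation}

To prove \eqref{eq:Hh}, write $\CT$ for the constant term of a Laurent polynomial. By the multinomial theorem,
\begin{equation}\label{eq:T}
\CT_x\,(v_1x+u+v_2/x)^n=T_n(u,v_1v_2),\qquad\text{where}\quad T_n(u,v)=\sum_{0\le k\le n/2}\binom n{2k}\binom{2k}ku^{n-2k}v^k.
\end{equation}
For $0\le k\le m$ we have $\binom{p-1}{2k}=1$ and $\binom{2k}k=(-4)^k\binom mk$ in $\F_p$, so
\begin{equation}\label{eq:Tp}
T_{p-1}(u,v)=(u^2-4v)^m.
\end{equation}

Put $s=(1+x)(1+1/x)=x+2+1/x$ and
$$\Lambda=(1+x)(1+y)\left(1+\frac1{xy}\right)=(1+x)y+s+\frac{1+1/x}{y}.$$
The product form shows that $\CT\Lambda^k=\sum_j\binom kj^3$, so $F(n)=\CT(8-\Lambda)^n$. By \eqref{eq:geom}, and then \eqref{eq:T} in the variable $y$,
$$H(r)=\CT\,(w+\Lambda)^{p-1}=\CT_x\,T_{p-1}(w+s,s)=\CT\,(sy+w+s+1/y)^{p-1}.$$
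In the last expression we take the constant term in $x$ first. By \eqref{eq:Tp},
$$H(r)=\CT_y\left((w+2+2y+1/y)^2-4(1+y)^2\right)^m=[y^{p-1}]\,G(y)^m,$$
where $G(y)=(wy+1)(4y^2+(w+4)y+1)$. This coefficient is unchanged by a translation of $y$, because $\deg G^m\le2p-2$ and $p$ divides $\binom k{p-1}$ for $p\le k\le2p-2$. Since
$$G(y-1/w)=y^2\left(4wy+(w^2+4w-8)+\frac{4(1-w)}{wy}\right),$$
we obtain $H(r)=T_m\bigl(w^2+4w-8,\,16(1-w)\bigr)$. Now $r^2=72$ gives $w^2+4w-8=-12w$ and $16(1-w)=144-16r=w^2b$. Therefore
$$H(r)=T_m(-12w,w^2b)=(-w)^mT_m(12,b)=(-w)^mh.$$
This proves \eqref{eq:Hh} and Proposition \ref{prop:1}. \qed

\section{Complex multiplication and proof of Proposition \ref{prop:2}}\label{sec:5}

Let $E^{(p)}$ be the curve obtained by raising the coefficients of $E$ to the $p$-th power. Let $\pi:E\to E^{(p)}$ be the Frobenius isogeny and $V:E^{(p)}\to E$ its dual. On each of our curves, $\omega$ denotes the differential $dx/y$. Besides the basic properties of isogenies \cite[Chapter III]{Sil}, we use two textbook facts.

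\begin{itemize}
\item[(1)] The Hasse invariant gives the action of $V$ on differentials: $V^*\omega=h\omega$. It vanishes exactly when the curve is supersingular. See \cite[Section 12.4]{KM} and \cite[Theorem V.4.1]{Sil}.
\item[(2)] (Deuring) Suppose an elliptic curve over a number field has complex multiplication by the maximal order of an imaginary quadratic field, and good reduction at a prime above $p$. If $p$ is inert in that field, the reduction is supersingular. If $p$ splits, the endomorphism ring of the reduction over $\overline\F_p$ is the same maximal order. See \cite[Chapter 13, Theorem 12]{Lang}.
\end{itemize}

If $p$ is inert in $\OO$, then $h=0$ by (1) and (2), and $\gamma(p)=0$ by \eqref{eq:gamma}. So assume that $p$ splits, and hence $\End(E)=\OO$.

Put $\varepsilon=1$ if $2$ is a square modulo $p$, and $\varepsilon=-2$ otherwise. We claim that there is an isogeny $\phi:E\to E^{(p)}$ with
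$$\deg\phi=|\varepsilon|,\qquad\phi^*\omega=\lambda\omega,\qquad\lambda^2=\varepsilon.$$
In the first case $E^{(p)}=E$, and we take the identity. In the second case $(\sqrt2)^p=-\sqrt2$, so $E^{(p)}=E'$. The functions $X=y^2/x^2=x+12+b/x$ and $Y=y(1-b/x^2)$ on $E$ satisfy
$$Y^2=X\bigl((X-12)^2-4b\bigr)=X^3-24X^2+4b'X,\qquad\frac{dX}Y=\frac{dx}y.$$
So for $\lambda^2=-2$, the map $\phi=(X/\lambda^2,Y/\lambda^3)$ is an isogeny $E\to E'$ of degree $2$ with $\phi^*\omega=\lambda\omega$. This proves the claim.

The endomorphism $\alpha=V\circ\phi\in\OO$ has norm $\alpha\bar\alpha=|\varepsilon|p$. Thus, for some prime ideal $\mathfrak p$ of norm $p$, we have $(\alpha)=\mathfrak p$ if $\varepsilon=1$ and $(\alpha)=\mathfrak{qp}$ if $\varepsilon=-2$. In both cases \eqref{eq:psi} and \eqref{eq:gamma} give the congruence of integers
$$\varepsilon\gamma(p)=\alpha^2+\bar\alpha^2\equiv(\alpha+\bar\alpha)^2\pmod p.$$
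On the other hand, $\alpha^*\omega=\lambda h\omega$ by (1), while the dual isogeny $\bar\alpha=\hat\phi\circ\pi$ is inseparable and so $\bar\alpha^*\omega=0$. The action of endomorphisms on $\omega$ is additive, so the integer $\alpha+\bar\alpha$ reduces to $\lambda h$. Hence $\varepsilon\gamma(p)=\lambda^2h^2=\varepsilon h^2$ in $\overline\F_p$. This proves Proposition \ref{prop:2}, and with it Theorem \ref{thm:1}. \qed

\section{Future work}

Section \ref{sec:3} applies to any integral solution of \eqref{eq:rec} with $u_0=1$. One replaces $17,6,72$ by $A,B,C$, and the last term of $M$ becomes $(A^2-4C)xyz$. For $p>3$ and $r\in\overline\F_p$ with $r^2=C$, this yields
$$\Bigl(\sum_{n=0}^{p-1}u_nr^{p-1-n}\Bigr)^2=\bigl(4C(A-2r)\bigr)^m\,u_m.$$
This suggests a uniform proof of the congruences for all six sporadic sequences. We have not worked out the elliptic curves needed for the other five.

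\end{document}
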